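# Optimal enclosing polygons with arbitrary angle constraints in linear time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bose and De Carufel find the minimum-area triangles with one prescribed angle that enclose a convex $n$-gon in $O(n)$ time. We extend this bound, in expectation, to $k$-gons for every fixed $k$, to arbitrary interval constraints on the angles between sides, and to both area and perimeter. Even without angle constraints, this improves the $O(n\log n)$ bound of Aggarwal and Park (1988) for every fixed $k\ge4$. The main tool is a Las Vegas algorithm that finds all plane minima of a Monge array of any fixed dimension in linear expected time. It also finds largest inscribed $k$-gons in linear expected time, including the maximum-perimeter triangle. For unordered point sets we prove a tight $\Omega(n\log n)$ bound for every fixed feasible system of angle constraints.

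## 1. Introduction

### 1.1 The problem

Let $P$ be a convex $n$-gon with its vertices given in counterclockwise order, no three collinear. Write
$$u(t)=(\cos t,\sin t),\qquad h(t)=\max_{p\in P}\langle p,u(t)\rangle .$$
Fix $k\ge3$. The outer normal directions of an enclosing convex $k$-gon form a vector $\theta\in\mathbb R^k$ with
$$0\le\theta_1\le2\pi,\qquad 0\le\theta_{i+1}-\theta_i<\pi\quad(1\le i\le k),\qquad \theta_{k+1}:=\theta_1+2\pi. \tag{1}$$
The interior angle between sides $i$ and $i+1$ is $\pi-(\theta_{i+1}-\theta_i)$. Every enclosing polygon with these directions contains
$$Q(\theta)=\{z:\langle z,u(\theta_i)\rangle\le h(\theta_i)\text{ for all }i\},$$
so it suffices to optimize over $\theta$. Sides may coincide or shrink to points, since otherwise a minimum need not exist. Neither degeneracy occurs for $k=3$.

A *specification* consists of:

* **angle bounds** $\theta_j-\theta_i\le\omega_{ij}$ for $1\le i,j\le k$, where $\omega_{ij}\in[-2\pi,2\pi]$ and the value $2\pi$ imposes no constraint;
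* a possibly empty set of sides that must be **flush**, that is, contain an edge of $P$;
* a **cost** $\Phi(\theta)=\lambda_1\operatorname{area}Q(\theta)+\lambda_2\operatorname{perimeter}Q(\theta)$, with $\lambda_1,\lambda_2\ge0$ not both zero.

Thus each angle may be fixed, confined to an interval, or left free, and nonadjacent sides may be required to be parallel. The problem of Bose and De Carufel is the case $k=3$, $\theta_2-\theta_1=\pi-\omega$, with area as the cost.

### 1.2 Previous results

**Triangles.** Bose and De Carufel [6] solve their problem in $O(n)$ time for a convex polygon and $O(n\log n)$ time for a point set. They also prove an $\Omega(n\log n)$ bound for point sets, by a reduction that takes $\omega=\pi/3$. Without angle constraints, linear time is known for area [16], for perimeter [5], and for all-flush triangles [12].

**More sides.** When all angles are prescribed, only a rotation remains free, and Mount and Silverman [15] minimize area in $O(nk\log k)$ time. When no angle is prescribed, Aggarwal and Park [2] minimize area in $O(kn+n\log n)$ time. Mitchell and Polishchuk [14] give polynomial algorithms for perimeter in both settings. I know of no earlier algorithm for general specifications.

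**Inscribed polygons.** Boyce et al. [7] and Aggarwal et al. [1] find largest inscribed $k$-gons, the latter in $O(kn+n\log n)$ time. For area, linear time is known when $k\le4$ (see [12]). For perimeter, Chi and Lian [9] recently obtained $O(n\log n)$ for all $k$. Jin, Zhu and Luo [12] note that the $O(n\log n)$ phase of the general method had not been improved even for $k=3$.

**Monge arrays.** The row minima of an $n\times n$ Monge matrix take $O(n)$ time by the SMAWK algorithm [1]. In fixed dimension $d\ge3$, Aggarwal and Park [2] find the plane minima in $O(n\log^{d-2}n)$ time, and in $O(n\log n)$ time for cyclic sums of Monge matrices.

### 1.3 New results

We use a real RAM that can draw random integers. An angle $t$ is stored as $u(t)$ together with $\lfloor t/2\pi\rfloor$. The searches use only arithmetic, square roots and sign tests. To output coordinates we also extract real roots of polynomials of bounded degree. Some such operation is already necessary in [6].

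Call sides $i,j$ *linked* if $\omega_{ij}=-\omega_{ji}$, so that the angle between them is fixed. The connected components of this relation are the *rigid classes*.

**Theorem 1.** Fix $k\ge3$. Given $P$ and any specification, a Las Vegas algorithm finds an optimal enclosing $k$-gon, or reports infeasibility, in $O(n)$ expected time. Moreover:

1. All optima can be listed in $O(K)$ further time as $K$ semialgebraic sets of constant complexity. Here $K$ counts the contact patterns (the *cells* of Section 4) that contain an optimum.
2. With at most two rigid classes, the algorithm can be made deterministic.
3. For $n$ unordered points with $H\ge3$ hull vertices, the expected time is $O(n\log H)$.

The problem of [6] has two rigid classes and $K=O(n)$, so Theorem 1 contains the algorithmic theorem of [6].

For the next result, let $X=X_1\times\dots\times X_d$ be a product of finite nonempty sets of integers. Let $\wedge$ and $\vee$ denote coordinatewise minimum and maximum. A function $f$ from $X$ to a totally ordered abelian group is *submodular*, or a *Monge array*, if
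$$f(x\wedge y)+f(x\vee y)\le f(x)+f(y).$$

**Theorem 2.** Fix $d$. Suppose $f$ is submodular and any two of its values can be compared in $O(1)$ time. A Las Vegas algorithm finds, for every $a\in X_1$, the least minimizer of $f$ subject to $x_1=a$, in total expected time $O(|X_1|+\dots+|X_d|)$.

**Theorem 3.** Fix any feasible specification without flush requirements. Deciding whether the optimal cost for $n$ unordered points is at least a given value takes $\Omega(n\log n)$ steps in the algebraic computation tree model. This holds even for the expected time of Las Vegas algorithms. In particular, it holds for the problem of [6] for every fixed $\omega\in(0,\pi)$.

**Theorem 4.** For fixed $k\ge3$ and $n\ge k$, a $k$-gon of maximum area or maximum perimeter on the vertices of $P$ can be found in $O(n)$ expected time.

For fixed $k$ and $d$, the comparison with the best bounds known to me is as follows.

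| Problem | Previous | New (expected) |
|---|---|---|
| Enclosing $k$-gon, arbitrary angle bounds | special cases [6, 14, 15] | $O(n)$ |
| Minimum-area enclosing $k$-gon, $k\ge4$ | $O(n\log n)$ [2] | $O(n)$ |
| Minimum-perimeter enclosing $k$-gon, $k\ge4$ | a larger polynomial [14] | $O(n)$ |
| Maximum-perimeter inscribed $k$-gon, $k\ge3$ | $O(n\log n)$ [1, 9] | $O(n)$ |
| Maximum-area inscribed $k$-gon, $k\ge5$ | $O(n\log n)$ [1] | $O(n)$ |
| Plane minima of a Monge array, $d\ge3$ | $O(n\log^{d-2}n)$ [2] | $O(n)$ |

The earlier algorithms are deterministic, and the geometric ones are polynomial in $k$. Our constants grow at least exponentially with $k$, so we claim an improvement only for fixed $k$.

## 2. Monge arrays in linear time

We prove Theorem 2. As in SMAWK [1], we discard most rows, shrink the other coordinates, recurse, and interpolate. We shrink a coordinate by sampling and filtering, following Clarkson [10] and Karger, Klein and Tarjan [13]. Sampling was used for two-dimensional matrix searching by Raman and Vishkin [17]. The new ingredient is Lemma 8: filtering in dimension $d$ reduces to problems of dimension $d-1$ and linear total size.

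### 2.1 Preliminaries

Replace $f(x)$ by $(f(x),x_1,\dots,x_d)$, ordered lexicographically. This preserves submodularity and makes $f$ injective. The original minimizers with $x_1=a$ are closed under $\wedge$, so the new minimizer is their coordinatewise least element. We use two consequences of submodularity:
$$f(x)\le f(x\wedge y)\ \Longrightarrow\ f(x\vee y)\le f(y), \tag{2}$$
$$f(x)\le f(x\vee y)\ \Longrightarrow\ f(x\wedge y)\le f(y). \tag{3}$$

A *grid* is a product $Y=\prod_iY_i$ of nonempty sets $Y_i\subseteq X_i$, stored as sorted arrays. Its *size* is $\|Y\|=\sum_i|Y_i|$, and its *rows* are the elements of $Y_1$. Let $\mu_Y(a)$ minimize $f$ over $\{x\in Y:x_1=a\}$. To *solve* $Y$ is to compute $\mu_Y(a)$ for every row $a$.

We use induction on $d$. The case $d=1$ is trivial, so let $d\ge2$. Fixing the first coordinate leaves a submodular function of $d-1$ variables. The induction hypothesis therefore gives the following operation.

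> **Face search.** Given a grid $B$, a row $a$ of $B$ and a coordinate $j\ne1$, find the minimizer over $\{x\in B:x_1=a,\ x_j=b\}$ for every $b\in B_j$. This takes $O(\|B\|)$ expected time and also yields $\mu_B(a)$.

The next lemma is standard; see Topkis [19].

**Lemma 5.** If $a<a'$ are rows of $Y$, then $\mu_Y(a)\le\mu_Y(a')$ coordinatewise.

*Proof.* Put $x=\mu_Y(a)$ and $y=\mu_Y(a')$. The point $x\wedge y$ lies in row $a$, so (2) gives $f(x\vee y)\le f(y)$. Since $x\vee y$ lies in row $a'$, it equals $y$. ∎

Let $p^1\le\dots\le p^m$ be points of $Y$ in distinct rows, where $m\ge0$. Let $p^0$ and $p^{m+1}$ be the least and greatest points of $Y$. The *boxes* of this chain are the grids
$$B^t=\{x\in Y:p^t\le x\le p^{t+1}\},\qquad0\le t\le m.$$
Consecutive boxes share one value in each coordinate, so
$$\sum_t\|B^t\|=\|Y\|+dm\le(d+1)\|Y\|. \tag{4}$$
All boxes can be constructed in $O(\|Y\|)$ time by scanning the sorted arrays.

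**Lemma 6 (interpolation).** Give the rows of $Y$ the ranks $1,2,\dots$. If $\mu_Y$ is known on the rows whose rank is divisible by $2^{e+1}$, then it can be found on those whose rank is divisible by $2^e$ in $O(\|Y\|)$ expected time.

*Proof.* The known minimizers form a chain, possibly empty. Each of its boxes contains at most one new row. By Lemma 5, the box contains the minimizer of that row. Perform one face search per new row and apply (4). ∎

### 2.2 Shrinking one coordinate

Fix a grid $Z$ with rows $a_1<\dots<a_m$, and a coordinate $j\ne1$. For nonempty $R\subseteq Z_j$, let $Z[R]$ be $Z$ with $Z_j$ replaced by $R$. Say that $R$ *uses* $b$ if $\mu_{Z[R]}(a)_j=b$ for some row $a$. A set uses at most $m$ values. Define
$$C(R)=\{b\in Z_j: R\cup\{b\}\text{ uses }b\}.$$

**Lemma 7 (sampling).** The grids $Z$ and $Z[C(R)]$ have the same solution. If $c\ge1$ and $R$ is a uniformly random subset of $Z_j$ of size $\lceil|Z_j|/c\rceil$, then $\mathbb E|C(R)|\le cm$.

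*Proof.* Let $x=\mu_Z(a)$. Then $x$ is also the minimizer of row $a$ in $Z[R\cup\{x_j\}]$, so $x_j\in C(R)$. This proves the first claim.

The second is the usual backwards analysis (see [11]). Put $\ell=|Z_j|$ and $r=|R|$. At most $m$ elements of $R$ lie in $C(R)$. If $r<\ell$, choose $b$ uniformly from $Z_j\setminus R$. Conditioned on the set $R\cup\{b\}$, the element $b$ is uniform in that set, so it is used with probability at most $m/(r+1)$. Hence
$$\mathbb E|C(R)|\le m+\frac{m(\ell-r)}{r+1}=m\,\frac{\ell+1}{r+1}\le cm.\qquad∎$$

**Lemma 8 (filtering).** Given the solution of $Z[R]$, the set $C(R)$ can be computed in $O(\|Z\|)$ expected time.

*Proof.* Put $p^s=\mu_{Z[R]}(a_s)$. The set $C(R)\cap R$ is read off from these points. Let $B^0,\dots,B^m$ be the boxes of this chain **in the full grid $Z$**.

Fix $b\in Z_j\setminus R$. Let $t$ be the number of indices $s\in\{1,\dots,m\}$ with $p^s_j<b$. Then $b\in B^t_j$.

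*Claim.* We have $b\in C(R)$ if and only if there are $s\in\{t,t+1\}\cap\{1,\dots,m\}$ and $x\in B^t$ with
$$x_1=a_s,\qquad x_j=b,\qquad f(x)<f(p^s).$$

If such an $x$ exists, adding $b$ to $R$ improves row $a_s$, so $b\in C(R)$.

Conversely, let $b\in C(R)$ and put $q^s=\mu_{Z[R\cup\{b\}]}(a_s)$. For each $s$, either $q^s=p^s$, or else $q^s_j=b$ and $f(q^s)<f(p^s)$. The second alternative holds for some index $s_0$. Apply Lemma 5 to the points $q^s$:

* If $s_0\le t$, then $q^t_j\ge b>p^t_j$, so the second alternative holds for $t$.
* If $s_0\ge t+1$, then $q^{t+1}_j\le b<p^{t+1}_j$, so it holds for $t+1$.

Choose $s\in\{t,t+1\}$ accordingly and put $q=q^s$. It remains to show that $q\in B^t$.

Suppose $t\ge1$. The point $p^t\wedge q$ lies in row $a_t$ and has $j$-th coordinate $p^t_j\in R$. So $f(p^t)\le f(p^t\wedge q)$, and (2) gives $f(p^t\vee q)\le f(q)$. The point $p^t\vee q$ lies in row $a_s$ and has $j$-th coordinate $b$. It therefore equals $q$, which means $p^t\le q$.

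Suppose $t<m$. The point $p^{t+1}\vee q$ lies in row $a_{t+1}$ and has $j$-th coordinate $p^{t+1}_j\in R$. So (3) gives $f(p^{t+1}\wedge q)\le f(q)$. The point $p^{t+1}\wedge q$ lies in row $a_s$ and has $j$-th coordinate $b$. It therefore equals $q$, which means $q\le p^{t+1}$.

The inequalities $p^0\le q\le p^{m+1}$ always hold. This proves the claim.

Now, in each box $B^t$, perform a face search with coordinate $j$ in those of the rows $a_t,a_{t+1}$ that exist. The claim then decides each $b$ with at most two comparisons. By (4), the total expected time is $O(\|Z\|)$. ∎

### 2.3 The algorithm

Let $c$ be the least power of two with $c\ge d\,2^d$. Each of the following procedures returns the solution of its input grid.

**Solve$(Y)$**

1. If $|Y_1|\ge c^2$, form $Z$ from $Y$ by keeping only the rows whose rank is divisible by $c^2$, and call Thin$(Z,2)$.
2. Obtain the remaining rows by $2\log_2c$ applications of Lemma 6.

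**Thin$(Z,j)$**

1. If $j=d+1$, return Solve$(Z)$.
2. Choose a uniformly random $R\subseteq Z_j$ of size $\lceil|Z_j|/c\rceil$, and call Thin$(Z[R],j+1)$.
3. Compute $C(R)$ by Lemma 8.
4. Return Thin$(Z[C(R)],j+1)$.

Each nested call of Solve has fewer rows than its parent, so the recursion terminates. By Lemmas 6–8 the output is correct for all random choices.

Consider Solve$(Y)$ with $N=\|Y\|$. Outside its nested calls of Solve, it performs fewer than $2^{d-1}$ sampling and filtering steps and $2\log_2c$ interpolations. All are on grids of size at most $N$. Their expected cost is at most $AN$, for a constant $A$ depending only on $d$.

If $|Y_1|<c^2$, there are no nested calls. Otherwise there are $2^{d-1}$ directly nested calls Solve$(W)$. Each has $\|W\|<N$ and $m=\lfloor|Y_1|/c^2\rfloor$ rows. For $j\ge2$, the set $W_j$ is one of two kinds:

* a sample, of size at most $|Y_j|/c+1\le N/c$;
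* a set $C(R)$, of expected size at most $cm\le N/c$, by Lemma 7 applied conditionally on all earlier choices.

Hence
$$\mathbb E\sum_W\|W\|\le2^{d-1}\cdot\frac{dN}{c}\le\frac N2 .$$
Each call uses fresh random choices. By induction on $N$, a nested call has expected cost at most $2A\|W\|$ conditioned on its input $W$. So Solve$(Y)$ has expected cost at most $AN+2A\cdot N/2=2AN$. This proves Theorem 2. ∎

For $d=2$, Lemma 5 applied to all subgrids says that the matrix is totally monotone. SMAWK [1] then solves it in deterministic linear time.

## 3. Minimizing over a sublattice

Angle bounds make some array entries infeasible. Let $X=\prod_i\{1,\dots,n_i\}$ and $N=\sum_in_i$. Let $L\subseteq X$ be a *sublattice*, that is, a set closed under $\wedge$ and $\vee$.

Following Chase and Garg [8], call an index $j$ *forbidden* at $x$ if every $y\in L$ with $y\ge x$ has $y_j>x_j$. An *oracle* for $L$ takes $x\in X$ and either confirms $x\in L$ or returns a forbidden index.

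**Proposition 9.** Fix $d$. Let $f:L\to\mathbb R$ be submodular, and suppose oracle calls and comparisons of values take $O(1)$ time. In $O(N)$ expected time we can find a minimizer or report that $L$ is empty. All $K$ minimizers can be listed in $O(K)$ further time. For $d\le2$ the algorithm is deterministic.

*Proof.* We extend $f$ to a full grid, by a version of the standard reduction for ring families (see Schrijver [18]).

*Closures.* Let $e^i(a)$ be the least $y\in L$ with $y_i\ge a$, if there is one. For each $i$, start with $z=(1,\dots,1)$ and process $a=1,2,\dots,n_i$ as follows. Set $z_i\leftarrow\max(z_i,a)$. While $z\notin L$, increase a forbidden coordinate by one. Stop the whole sweep if $z$ leaves $X$.

Throughout, $z\le y$ for every $y\in L$ with $y_i\ge a$. So $z=e^i(a)$ when the loop ends inside $L$, and no such $y$ exists if $z$ leaves $X$. As $z$ only increases, the sweep takes $O(N)$ time.

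This detects whether $L$ is empty. If it is not, delete from each $X_i$ the values $a$ for which $e^i(a)$ does not exist. No point of $L$ is lost. For every remaining $x$, the point $\bar x=\bigvee_ie^i(x_i)$ is the least element of $L$ above $x$, and it takes $O(1)$ time to compute. Leastness gives
$$\overline{x\vee y}=\bar x\vee\bar y,\qquad\overline{x\wedge y}\le\bar x\wedge\bar y. \tag{5}$$

*Extension.* Put $|x|=\sum_ix_i$, so that $|x\wedge y|+|x\vee y|=|x|+|y|$. Define
$$F(x)=\bigl(|\bar x|-|x|,\ f(\bar x)\bigr),$$
ordered lexicographically. Compare $F(x\wedge y)+F(x\vee y)$ with $F(x)+F(y)$. If $\overline{x\wedge y}\ne\bar x\wedge\bar y$, then by (5) the former has a strictly smaller first component. Otherwise the first components agree, and submodularity of $f$ at $\bar x,\bar y$ gives the inequality for the second components.

So $F$ is submodular. Its first component is nonnegative and vanishes exactly on $L$, so its minimizers are those of $f$. Apply Theorem 2 and take the best row.

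*Listing.* The set $M$ of minimizers is a sublattice. Run Theorem 2 with each coordinate $i$ in the role of the first. This gives the sorted set $M_i=\{x_i:x\in M\}$. For each $a\in M_i$ it also gives the least point $\mu^i(a)\in M$ with $i$-th coordinate $a$.

A prefix $(x_1,\dots,x_l)\in M_1\times\dots\times M_l$ extends to a point of $M$ if and only if
$$\mu^i(x_i)_j\le x_j\qquad\text{for all }i,j\le l.$$
Necessity follows from leastness. For sufficiency, take $\bigvee_{i\le l}\mu^i(x_i)$.

Each $\mu^i$ is monotone by Lemma 5. So for an extendable prefix, the valid values of $x_{l+1}$ form a nonempty run of consecutive elements of $M_{l+1}$, starting at $\max_{i\le l}\mu^i(x_i)_{l+1}$. Depth-first search therefore lists $M$ in $O(1)$ time per point. ∎

## 4. Enclosing polygons: proof of Theorem 1

Let $\Theta\subseteq[0,4\pi]^k$ be the set of vectors satisfying (1) and the angle bounds. It is defined by bounds on coordinates and on their differences, so it is a sublattice of $\mathbb R^k$. Place the origin in the interior of $P$. Then $h$ is Lipschitz and bounded below by a positive constant.

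### 4.1 The cost is submodular

The next lemma is a continuous form of the uncrossing inequalities used for extremal polygons in [2, 7].

**Lemma 10.** The function $\Phi$ is continuous and submodular on $\Theta$. It tends to infinity when some gap $\theta_{i+1}-\theta_i$ tends to $\pi$.

*Proof.* Let $\gamma=t-s\in(0,\pi)$. The supporting lines with normals $u(s)$ and $u(t)$ meet at
$$h(s)u(s)+\sigma u'(s)=h(t)u(t)-\tau u'(t),$$
where
$$\sigma=\frac{h(t)-h(s)\cos\gamma}{\sin\gamma},\qquad\tau=\frac{h(s)-h(t)\cos\gamma}{\sin\gamma}.$$
If all gaps are positive, side $i$ of $Q(\theta)$ has length $\tau(\theta_{i-1},\theta_i)+\sigma(\theta_i,\theta_{i+1})$, with $\theta_0=\theta_k-2\pi$. Its line is at distance $h(\theta_i)$ from the origin. So the perimeter and the area are the sums, over the pairs $(s,t)=(\theta_i,\theta_{i+1})$, of
$$
\begin{aligned}
w_{\rm per}&=\sigma+\tau=(h(s)+h(t))\tan\tfrac\gamma2,\\
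w_{\rm area}&=\tfrac12\bigl(h(s)\sigma+h(t)\tau\bigr)=h(s)h(t)\tan\tfrac\gamma2-\tfrac12(h(t)-h(s))^2\cot\gamma .
\end{aligned}\tag{6}
$$
Since $h$ is Lipschitz, both functions extend continuously by $0$ to $\gamma=0$. Repeating a direction does not change $Q(\theta)$, so the sums remain valid when gaps vanish. Both functions are bounded below and tend uniformly to infinity as $\gamma\to\pi$. This proves all assertions except submodularity.

Suppose neither $s$ nor $t$ is an edge normal of $P$. The contact vertices are then $h(s)u(s)+h'(s)u'(s)$ and $h(t)u(t)+h'(t)u'(t)$. Each lies in the supporting half-plane of the other direction, which gives
$$\alpha:=\sigma-h'(s)\ge0,\qquad\beta:=\tau+h'(t)\ge0.$$
Differentiation gives
$$\partial_tw_{\rm area}=\tau h'(t)+\tfrac12(\tau^2+h(t)^2),\qquad\partial_s\tau=-\frac{\alpha}{\sin\gamma},$$
and then
$$\partial_s\partial_tw_{\rm area}=-\frac{\alpha\beta}{\sin\gamma}\le0,\qquad\partial_s\partial_tw_{\rm per}=-\frac{\alpha+\beta}{2\cos^2(\gamma/2)}\le0.$$

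Let $w$ be either function, and let $s\le s'<t\le t'<s+\pi$. Cut the rectangle $[s,s']\times[t,t']$ at the edge normals of $P$. On each closed piece, $w$ agrees with a smooth function. Integrating the mixed derivative over the pieces and adding gives
$$w(s,t)+w(s',t')\le w(s,t')+w(s',t). \tag{7}$$
By continuity, (7) also holds when $s'=t$.

Take $\theta,\theta'\in\Theta$ and an index $i$. If the pairs $(\theta_i,\theta_{i+1})$ and $(\theta'_i,\theta'_{i+1})$ are comparable coordinatewise, their meet and join are the same two pairs. Otherwise they have the form $(s,t')$ and $(s',t)$ in (7), with meet $(s,t)$ and join $(s',t')$. Summing over $i$ proves submodularity. ∎

### 4.2 From directions to cells

With angle constraints, the optimal directions need not be edge normals of $P$. We therefore let each array entry be the optimum of a continuous problem of constant size.

For each side $i$, define an increasing list $I_i(1),\dots,I_i(n_i)$ of closed intervals:

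* If side $i$ need not be flush, cut $[0,4\pi]$ at the edge normals of $P$ and take the pieces.
* If it must be flush, take the edge normals in $[0,4\pi]$ as one-point intervals.

The lists have length $O(n)$ and take $O(n)$ time to build. On each interval, $h(t)=\langle v,u(t)\rangle$ for one known vertex $v$.

For $x\in X=\prod_i\{1,\dots,n_i\}$, define the *cell* $D_x=\prod_iI_i(x_i)$, and put
$$L=\{x:\Theta\cap D_x\ne\emptyset\},\qquad f(x)=\min_{\theta\in\Theta\cap D_x}\Phi(\theta)\quad(x\in L).$$
The minimum exists by Lemma 10, because the sublevel sets of $\Phi$ in $\Theta\cap D_x$ are compact. The vectors meeting the specification are exactly those in $\bigcup_x(\Theta\cap D_x)$. So our task is to minimize $f$ on $L$. We check the hypotheses of Proposition 9.

**Submodularity.** Let $\theta$ and $\theta'$ attain $f(x)$ and $f(y)$. The interval lists are ordered, so
$$\theta\wedge\theta'\in\Theta\cap D_{x\wedge y},\qquad\theta\vee\theta'\in\Theta\cap D_{x\vee y}.$$
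Hence $L$ is a sublattice, and
$$f(x\wedge y)+f(x\vee y)\le\Phi(\theta\wedge\theta')+\Phi(\theta\vee\theta')\le f(x)+f(y).$$

**Comparisons.** Represent each unknown $\theta_i$ by its unit vector and its number of full turns, which is $0$, $1$ or $2$. Sums and comparisons of bounded angles are expressed by Boolean combinations of polynomial inequalities of constant size. Within a cell, the terms (6) are rational functions of the unit vectors, with a separate case for $\gamma=0$.

Thus "$x\in L$" and "$f(x)\le f(y)$" are first-order formulas over the reals. Their size and their number of input parameters depend only on $k$. By the Tarski–Seidenberg theorem [3], each is equivalent to a fixed Boolean combination of polynomial inequalities in the parameters. Each can therefore be decided in $O(1)$ time.

**Oracle.** Suppose $x\notin L$, and write $D_x=\prod_i[\xi_i,\zeta_i]$. There is an index $j$ such that
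$$\text{no }\theta\in\Theta\text{ satisfies both }\theta\ge\xi\text{ and }\theta_j\le\zeta_j. \tag{8}$$
Indeed, if every $j$ had such a vector, the meet of these $k$ vectors would lie in $\Theta\cap D_x$.

Condition (8) is again a formula of constant size, so $j$ can be found in $O(1)$ time. This index is forbidden: if $y\in L$, $y\ge x$ and $y_j=x_j$, then any point of $\Theta\cap D_y$ contradicts (8).

### 4.3 Completing the proof

Proposition 9 finds an optimal cell in $O(n)$ expected time and lists all $K$ optimal cells in $O(K)$ further time. The optima within a cell form a semialgebraic set of constant complexity. A point of such a set can be computed with $O(1)$ arithmetic operations and root extractions of bounded degree [3]. This proves the main assertion and part 1.

For part 2, choose a representative of each rigid class. On $\Theta$ we have $\theta_i=\theta_{r(i)}+\delta_i$, where $r(i)$ represents the class of $i$ and $\delta_i$ is known. Projection onto the representatives is therefore injective on $\Theta$ and preserves $\wedge$ and $\vee$. Use one array coordinate per class, and cut its range at every $t$ such that $t+\delta_i$ is an edge normal for some side $i$ of the class. If the class has flush sides, keep only the single points $t$ that make all of them flush. These lists are built by merging in $O(n)$ time. Section 4.2 applies unchanged, and with $d\le2$ Proposition 9 is deterministic.

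For part 3, first compute the convex hull in $O(n\log H)$ time [20]. ∎

**The case of Bose and De Carufel.** We check that $K=O(n)$ there. The value $\theta_1$ determines the wedge formed by sides 1 and 2. Take affine coordinates in which this wedge is the positive quadrant. The pairs $(a,b)$ of positive numbers with $P\subseteq\{ax+by\le1\}$ form a convex set. The area of the resulting triangle is proportional to the strictly convex function $1/(ab)$. So each $\theta_1$ belongs to at most one optimum.

The optima form a sublattice by Lemma 10, and hence a chain. The least cells containing its points form a chain in $X$, which has length $O(n)$. Any other cell containing such a point differs from the least one by at most one in each index. Thus $K=O(n)$.

## 5. The lower bound: proof of Theorem 3

We adapt the maximum-gap reduction used in [6], which goes back to Lee and Wu [21]. We use Ben-Or's theorem [4]: an algebraic computation tree accepting a subset of $\mathbb R^m$ with $M$ connected components has depth $\Omega(\log M)-O(m)$.

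Let $V$ be the optimal cost of enclosing the unit disk under the specification. By (6) with $h\equiv1$, it is attained at some $\theta^*$. Let $\varphi_1,\dots,\varphi_g$ be the distinct directions among the $\theta_i^*$ modulo $2\pi$. Fix $\eta\in(0,1)$ so small that the arcs $[\varphi_i,\varphi_i+\eta]$ are disjoint. Put
$$\varepsilon=\frac{\eta}{n+1},\qquad\rho=\frac1{\cos(\varepsilon/2)}.$$

The input to the reduction is a sequence of $n$ points. We reject unless they have the form $u(z_1),\dots,u(z_n)$ with all $z_l\in[0,\eta]$. Let $S$ consist of the points
$$\rho\,u(\varphi_i+z),\qquad1\le i\le g,\quad z\in\{0,\eta,z_1,\dots,z_n\},$$
together with $O(n)$ fixed points of the same circle that cut the remaining arcs into pieces of angle at most $\varepsilon$. Constructing $S$ takes $O(n)$ operations. The numbers $z_l$ cut $[0,\eta]$ into $n+1$ gaps, and there are two cases.

* **Every gap is at most $\varepsilon$.** Then the convex hull of $S$ contains the unit disk, so the optimal cost is at least $V$.
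* **Some gap exceeds $\varepsilon$.** Let $z$ be its midpoint. The support function of $S$ is less than $1$ in every direction $\theta_i^*+z$. So $S$ fits in a rotated and strictly shrunken copy of the optimal polygon for the disk. Angle bounds are invariant under rotation, so the optimal cost is less than $V$.

The gaps sum to $(n+1)\varepsilon$. Hence the first case holds exactly when $(z_1,\dots,z_n)$ is a permutation of $(\varepsilon,2\varepsilon,\dots,n\varepsilon)$. These inputs are $n!$ isolated points of $\mathbb R^{2n}$.

Suppose a Las Vegas algorithm recognizes them in expected time $T$. By averaging and Markov's inequality, some fixed choice of its randomness finishes within $2T$ steps on at least half of them. Truncate the resulting tree at depth $2T$ and reject on all unfinished branches. It accepts a finite set of at least $n!/2$ points. Ben-Or's theorem gives $T=\Omega(n\log n)$. Since $|S|=O(n)$, the theorem follows. ∎

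The decision problem needs no output coordinates, so Theorem 1 solves it within this model. The bound is therefore tight for Las Vegas algorithms.

## 6. Inscribed polygons: proof of Theorem 4

Index the vertices of $P$ periodically, with $v_{s+n}=v_s$. Let $e_s=v_{s+1}-v_s$. Let $\nu(s)$ be the direction of $e_s$, chosen increasing in $s$ with $\nu(s+n)=\nu(s)+2\pi$.

An inscribed $k$-gon is a vector $x\in\{1,\dots,n\}^k$ with $x_i+1\le x_{i+1}$ for $i<k$. Put $x_{k+1}=x_1+n$. We maximize $\sum_iw(x_i,x_{i+1})$, where $w(s,t)=|v_s-v_t|$ for perimeter and $w(s,t)=\frac12\det(v_s,v_t)$ for area. For area we add the constraints
$$\nu(x_{i+1}-1)\le\nu(x_i)+\pi\qquad(1\le i\le k). \tag{9}$$

**Every maximum-area polygon satisfies (9).** Write $y_i=v_{x_i}$, with cyclic indices. The case $x_{i+1}=x_i+1$ is trivial. Otherwise rotate so that $y_{i+1}-y_i$ has direction $0$. The edges $e_{x_i}$ and $e_{x_{i+1}-1}$ then have directions $-\phi$ and $\psi$, with $\phi,\psi\in(0,\pi)$. We need $\phi+\psi\le\pi$.

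The vectors $y_{i+1}-y_{i-1}$ and $y_{i+2}-y_i$ have directions $-\phi'$ and $\psi'$, with $\phi',\psi'\in(0,\pi)$. Advancing $y_i$ by one vertex cannot increase the area, so
$$\det(e_{x_i},y_{i+1}-y_{i-1})\le0.$$
This gives $\phi\le\phi'$. Moving $y_{i+1}$ back by one vertex likewise gives $\psi\le\psi'$.

The segments $y_{i-1}y_{i+1}$ and $y_iy_{i+2}$ intersect, at the third vertex if $k=3$. So $\phi'$ and $\psi'$ are two angles of a triangle with base $y_iy_{i+1}$. Hence $\phi+\psi<\pi$.

**Lattice and oracle.** Every constraint has the form $g(x_p)\le g'(x_q)$ with $g,g'$ nondecreasing. Such constraints define a sublattice. If one of them fails at $x$, its index $q$ is forbidden.

**Submodularity.** As at the end of Lemma 10, it suffices to treat two nested pairs $(s,t')$ and $(s',t)$ from feasible vectors, with $s<s'<t<t'<s+n$. We must show that
$$w(s,t)+w(s',t')-w(s,t')-w(s',t)\ge0.$$
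For perimeter, this says that the two diagonals of a convex quadrilateral are together at least as long as two opposite sides. That follows from the triangle inequality. For area, the left side equals
$$\tfrac12\det(v_{s'}-v_s,\ v_{t'}-v_t)=\tfrac12\sum_{a=s}^{s'-1}\sum_{b=t}^{t'-1}\det(e_a,e_b).$$
Every term is nonnegative, since (9) for the pair $(s,t')$ gives $0<\nu(b)-\nu(a)\le\pi$.

The negated objective is therefore submodular, and Proposition 9 minimizes it in $O(n)$ expected time. ∎
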